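\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\Oe{\Omega_{\varepsilon,\eta}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp $W^{1,p}$ Estimates in Perforated Domains\\ by Filling the Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $W^{1,p}$ estimates of Righi and Shen for the
Dirichlet Laplacian in a bounded $C^1$ domain with many small, non-periodic holes.
In a ball around each hole we solve the equation again, as if the hole were absent.
The new function satisfies a Poisson equation in the unperforated domain, with an
error controlled by the Cauchy--Schwarz inequality. The original solution is then
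recovered one hole at a time. No homogenization or real-variable argument is needed.
We also show that the bounds for data in divergence form are sharp for every
admissible arrangement of the holes, including the case $p=d\ge 3$ left open by
Righi and Shen.

\medskip

\noindent{\it MR (2020) Subject Classification}: 35J25; 35B27; 35B45.
\end{abstract}

\section{Introduction}\label{sec-1}

Consider the Dirichlet problem
\begin{equation}\label{DP}
\left\{
\begin{aligned}
-\Delta u&=F+\dv (f) &\quad&\text{in }\Oe,\\
u&=0 &&\text{on }\partial\Oe,
\end{aligned}
\right.
\end{equation}
in a bounded domain of $\R^d$, $d\ge2$, with holes of size $\e\eta$ and spacing $\e$.
For $1<p<\infty$, write $A_p(\Oe)$ and $B_p(\Oe)$ for the best constants in
\begin{equation}\label{W1p}
\|\nabla u\|_{L^p(\Oe)}\le A_p(\Oe)\|f\|_{L^p(\Oe)}+B_p(\Oe)\|F\|_{L^p(\Oe)}.
\end{equation}
R.~Righi and Z.~Shen \cite{RS} bounded these constants explicitly in terms of $\e$
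and $\eta$. Our purpose is to prove their bounds by a direct argument.

The geometry is that of \cite{RS}. We write $Q(x,t)$ for the open cube with center
$x$ and side $t$. For each $z\in\Z^d$ we are given a point $x_z\in Q(0,1/2)$ and a
domain $Y_z$ with connected boundary such that
\[
B(0,c_0)\subset Y_z\subset B(0,1/8),
\]
where $c_0>0$ is fixed. The boundaries $\partial Y_z$ are uniformly $C^1$: in balls
of a common radius they are graphs of functions whose gradients have a common bound
and a common modulus of continuity. For $0<\e\le1$ and $0<\eta<1/2$, define the cells,
centers and holes by
\[
Q_z=Q(\e z,\e),\qquad y_z=\e(z+x_z),\qquad T_z=y_z+\e\eta\overline{Y_z}.
\]
Throughout the paper $\Omega$ is a bounded $C^1$ domain and
\begin{equation}\label{Oe}
\Oe=\Omega\setminus\bigcup_{z\in\mathcal Z}T_z,
\qquad\text{where }\mathcal Z=\{z\in\Z^d:\ Q_z\subset\Omega\}.
\end{equation}

Since $A_2=1$ and $A_p=A_{p'}$, where $p'=p/(p-1)$, we consider only $p>2$. Set
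\begin{equation}\label{sigma}
\sigma=
\begin{cases}
\e\eta^{1-\frac d2}&\text{if }d\ge3,\\
\e|\ln\eta|^{\frac12}&\text{if }d=2,
\end{cases}
\qquad\qquad m=\min(\sigma,1).
\end{equation}
The two main theorems of \cite{RS} concern large and small holes, respectively.

\begin{thm}[Righi--Shen]\label{thm-1}
If $\sigma\le1$ and $2<p<\infty$, then
\begin{equation}\label{A-1}
A_p(\Oe)\le C
\begin{cases}
\eta^{\frac dp-\frac d2}&\text{if }d\ge3,\\
\eta^{\frac2p-1}|\ln\eta|^{-\frac12}&\text{if }d=2,
\end{cases}
\end{equation}
with $C=C(d,p,\Omega,\{Y_z\})$.
\end{thm}

\begin{thm}[Righi--Shen]\label{thm-2}
If $\sigma\ge1$ and $2<p<\infty$, then
\begin{equation}\label{A-2}
A_p(\Oe)\le C
\begin{cases}
1+\e^{-1}\eta^{\frac dp-1}&\text{if }d\ge3\text{ and }p<d,\\
\e^{-1}+|\ln\eta|^{1-\frac1d}&\text{if }d\ge3\text{ and }p=d,\\
\e^{-1}\eta^{\frac dp-1}&\text{if }d\ge3\text{ and }p>d,\\
\e^{-1}\eta^{\frac2p-1}|\ln\eta|^{-1}&\text{if }d=2,
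\end{cases}
\end{equation}
with $C=C(d,p,\Omega,\{Y_z\})$.
\end{thm}

Our proof gives the bounds of \cite{RS} for $B_p(\Oe)$ at the same time
(Remark \ref{rem-B}). In \cite{RS}, periodic examples show that \eqref{A-1} and
\eqref{A-2} cannot be improved, except possibly when $p=d\ge3$ in \eqref{A-2}.
Theorem \ref{thm-low} below gives matching lower bounds in all cases and without
periodicity.

Uniform $W^{1,p}$ estimates in perforated domains go back to N.~Masmoudi \cite{Mas},
for holes whose size is comparable to their spacing. Y.~Lu \cite{Lu} studied a ball
with one shrinking hole. For many small holes, Shen \cite{Sh} proved sharp $L^p$
bounds for $u$ when $p\ge 2$, and nearly sharp bounds for $\nabla u$. Shen and
J.~Wallace \cite{SW} found the sharp gradient bounds in the periodically perforated
whole space. The main step in \cite{RS} is the following large-scale estimate, which
we also reprove. Here and below, $u$, $F$ and $f$ are extended by zero outside $\Oe$,
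$\|\cdot\|_p$ is the norm of $L^p(\R^d)$, and
\[
N=\|f\|_p+m\|F\|_p .
\]

\begin{thm}[Righi--Shen]\label{thm-3}
Let $2<p<\infty$ and $S(x)=\big(\fint_{Q(x,2\e)}|\nabla u|^2\big)^{1/2}$, where $u$
solves \eqref{DP}. Then $\|S\|_p\le CN$, with $C=C(d,p,\Omega,c_0)$.
\end{thm}

Righi and Shen prove this by quantitative homogenization. They construct correctors,
separately for $d\ge3$ and $d=2$, establish a rate of approximation by solutions of a
Schr\"odinger equation, develop $L^p$ estimates for that equation, and apply a
real-variable method twice. This covers small $\eta$, and \cite{Mas} is used for the
remaining values. To reach Theorems \ref{thm-1} and \ref{thm-2} they add a cell
estimate from \cite{SW}, which rests on the weighted theory of exterior problems
\cite{AGG}.

We use none of these steps. The balls $B_z=B(y_z,\e/4)$ satisfy
$T_z\subset B_z\subset Q_z$. Define $w\in H^1_0(\Omega)$ by
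\begin{equation}\label{w}
w=u\ \text{ outside }\bigcup_{z\in\mathcal Z}B_z,
\qquad
-\Delta w=F+\dv(f)\ \text{ in each }B_z,\ z\in\mathcal Z.
\end{equation}
That is, we keep the values of $u$ on $\partial B_z$ and solve the equation in the
whole ball. We measure the change by the step function
\[
b=\sum_{z\in\mathcal Z}\Big(\fint_{B_z}|\nabla(w-u)|^2\Big)^{1/2}\,\mathbf 1_{B_z}.
\]

\begin{thm}\label{thm-4}
For $2<p<\infty$ we have $\|\nabla w\|_p+\|b\|_p\le CN$, with $C=C(d,p,\Omega,c_0)$.
\end{thm}

Theorems \ref{thm-1}--\ref{thm-3} all follow from this estimate. Its proof rests on an
exact formula, Lemma \ref{lem-id}, for the error in the equation that $w$ satisfies in
$\Omega$. The error is a sum of scalar products of one-hole corrections, and energy
estimates show that at the length scale $m$ it is no larger than the data. Apart from
textbook facts, the only result we quote is the classical $W^{1,p}$ estimate in $C^1$
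domains, stated in \eqref{local}.

Several ingredients come from earlier work. Lemmas \ref{lem-P} and \ref{lem-M} are
essentially in \cite{Sh}, and we include their short proofs. The first is well known
(see \cite{Al}), and the second uses the test function of Moser \cite{Mo}, as does
\cite{Mas}. The replacement \eqref{w} is a form of Poincar\'e's balayage. The one-hole
corrections are related to the restriction operators of Tartar and Allaire
(see \cite{Al}), and to the projections in the method of reflections \cite{HV}, where
$\sigma$ appears as the screening length. In Lemma \ref{lem-H} we split off a multiple
of a fixed profile, as is done in \cite{SW}, and our profile is the radial one of
Cioranescu and Murat \cite{CM}.

Section \ref{sec-2} derives Theorems \ref{thm-1} and \ref{thm-2} from Theorem
\ref{thm-4}. Section \ref{sec-3} proves Theorems \ref{thm-4} and \ref{thm-3}.
Section \ref{sec-4}, which is not needed for these proofs, contains the lower bounds.

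\section{Reduction to the filled solution}\label{sec-2}

We may assume that $F$ and $f$ are bounded. Indeed, $u$ and $w$ depend continuously in
$H^1$ on $(F,f)\in L^2$, so the estimates extend to $L^p$ data by truncation and
Fatou's lemma. Sums over $z$ run over $\mathcal Z$, and functions in $H^1_0$ of an open
set are extended by zero. We often use that $\e/2\le m\le\sigma$.

Put $r=\e\eta$, $B_z^0=B(y_z,c_0r)$ and $B_z^1=B(y_z,r/4)$. Then
\[
B_z^0\subset T_z\subset\overline{B(y_z,r/8)}\subset B_z^1\subset B(y_z,\e/8).
\]
Fix $\zeta_z\in C_0^\infty(B_z^1)$ with $0\le\zeta_z\le1$, $\zeta_z=1$ on $T_z$ and
$|\nabla\zeta_z|\le C/r$.

The different cases in \eqref{A-1} and \eqref{A-2} all come from one integral. For
$1<q<\infty$, let $K_q$ be the $L^q$ norm of $|x|^{1-d}$ on $\{c_0r<|x|<\e/4\}$. The
ratio of the two radii is at least $4$, so
\begin{equation}\label{K}
K_q\approx
\begin{cases}
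r^{1-d+\frac dq}&\text{if }q>d',\\
|\ln\eta|^{1-\frac1d}&\text{if }q=d',\\
\e^{1-d+\frac dq}&\text{if }q<d'.
\end{cases}
\qquad\text{In particular,}\quad \sigma\approx\e^{\frac d2}K_2 .
\end{equation}
Integration along rays and H\"older's inequality give
\begin{equation}\label{ray}
\Big|\fint_{\partial B_z}v-\fint_{\partial B_z^0}v\Big|
\le C\int_{B_z\setminus B_z^0}\frac{|\nabla v(x)|}{|x-y_z|^{d-1}}\,dx
\le CK_{q'}\|\nabla v\|_{L^q(B_z)}
\end{equation}
for $v\in W^{1,q}(B_z)$. We also recall the trace inequality
\begin{equation}\label{trace}
\e\int_{\partial B_z}|v|\le C\int_{B_z}\big(|v|+\e|\nabla v|\big),
\qquad v\in W^{1,1}(B_z).
\end{equation}

\begin{lemma}\label{lem-P}
If $v\in H^1(Q_z)$ vanishes on $T_z$, then
\begin{equation}\label{P-cell}
\|v\|_{L^2(Q_z)}\le C\sigma\|\nabla v\|_{L^2(Q_z)}.
\end{equation}
Moreover, $\|v\|_2\le Cm\|\nabla v\|_2$ for all $v\in H_0^1(\Oe)$.
\end{lemma}

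\begin{proof}
Let $a=\fint_{\partial B_z}v$. Poincar\'e's inequality and \eqref{trace} give
$\|v-a\|_{L^2(Q_z)}\le C\e\|\nabla v\|_{L^2(Q_z)}$, and \eqref{ray} gives
$|a|\le CK_2\|\nabla v\|_{L^2(Q_z)}$. This proves \eqref{P-cell}.

Now let $v\in H_0^1(\Oe)$. If $z\notin\mathcal Z$, then $Q_z$ contains a point outside
$\Omega$. As $\Omega$ is Lipschitz, $v$ vanishes on a fixed fraction of the doubled cube
$2Q_z$, and so $\|v\|_{L^2(Q_z)}\le C\e\|\nabla v\|_{L^2(2Q_z)}$. Summing over all cells,
we get $\|v\|_2\le C\sigma\|\nabla v\|_2$. Poincar\'e's inequality in $\Omega$ gives
$\|v\|_2\le C\|\nabla v\|_2$.
\end{proof}

In the next two lemmas $2<p<\infty$, the set $D$ is open and bounded, $G$ and $g$ are
bounded in $L^p$ and vanish outside $D$, and
\begin{equation}\label{eq-D}
v\in H_0^1(D),\qquad -\Delta v=G+\dv(g)\quad\text{in }D.
\end{equation}

\begin{lemma}\label{lem-M}
Suppose that $\|\psi\|_2\le\lambda\|\nabla\psi\|_2$ for all $\psi\in H_0^1(D)$, and that
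$G,g\in L^\infty$. Then $V=|v|^{p/2}$ satisfies
\[
\|v\|_p^p\le\lambda^2\|\nabla V\|_2^2
\le C_p\big(\lambda\|g\|_p+\lambda^2\|G\|_p\big)^p .
\]
\end{lemma}

\begin{proof}
The function $v$ is bounded \cite[Theorem 8.16]{GT}, so $V$ and $|v|^{p-2}v$ belong to
$H_0^1(D)$. Test \eqref{eq-D} with $|v|^{p-2}v$ and use H\"older's inequality:
\[
\|\nabla V\|_2^2\le C\|G\|_p\|V\|_2^{2-\frac2p}
+C\|g\|_p\|V\|_2^{1-\frac2p}\|\nabla V\|_2 .
\]
With $X=\lambda\|\nabla V\|_2$ we have $\|v\|_p^{p/2}=\|V\|_2\le X$. Hence
$X^2\le C(\lambda^2\|G\|_p+\lambda\|g\|_p)X^{2-\frac2p}$, and the lemma follows.
\end{proof}

Take $D=\Oe$ and $\lambda=Cm$, and apply \eqref{trace} to $V^2=|u|^p$. Since
$\e\le2m$, we obtain
\begin{equation}\label{u-Lp}
\|u\|_p^p+\e\sum_z\int_{\partial B_z}|u|^p\le C(mN)^p .
\end{equation}

Next we recall the $W^{1,p}$ estimate for the Laplacian in $C^1$ domains \cite{JK}, in
its standard local form. If $D$ is $C^1$ and $v$ satisfies \eqref{eq-D}, then for
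$x\in\R^d$ and $t>0$,
\begin{equation}\label{local}
\fint_{B(x,t)}|\nabla v|^p
\le C\Big(\fint_{B(x,2t)}|\nabla v|^2\Big)^{p/2}
+C\fint_{B(x,2t)}\big(|g|+t|G|\big)^p .
\end{equation}
Here $C$ depends only on $d$, $p$ and the local $C^1$ character of $t^{-1}D$, that is,
the radius, gradient bound and modulus of continuity of its boundary graphs. We use
\eqref{local} in two situations:
\begin{equation}\label{cases}
(D,t)=(\Omega,m)\qquad\text{and}\qquad(D,t)=(B_z\setminus T_z,\,r).
\end{equation}
In both, $C$ is independent of $\e$, $\eta$ and $z$. In the first this is because
$m\le1$. In the second, $t^{-1}D$ is a translate of
$B(0,\frac1{4\eta})\setminus\overline{Y_z}$, and $\frac1{4\eta}>\frac12$.

\begin{lemma}\label{lem-CZ}
Let $(D,t)$ be as in \eqref{cases} and let $v$ satisfy \eqref{eq-D}. Then
\[
\|\nabla v\|_p\le C\big(\|g\|_p+t\|G\|_p\big)
+C\min\big\{t^{-1}\|v\|_p,\ t^{\frac dp-\frac d2}\|\nabla v\|_2\big\}.
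\]
\end{lemma}

\begin{proof}
Integrate \eqref{local} over $x\in\R^d$. It remains to bound $\int E^{p/2}$, where
$E(x)=\fint_{B(x,2t)}|\nabla v|^2$. By the inequalities of Caccioppoli and H\"older,
\[
E(x)^{p/2}\le C\fint_{B(x,4t)}\big(t^{-1}|v|+|g|+t|G|\big)^p,
\]
which gives the first bound. The second follows from $\int E=\|\nabla v\|_2^2$ and
$\sup E\le Ct^{-d}\|\nabla v\|_2^2$.
\end{proof}

We now define the one-hole correction. For $v\in H^1(B_z)$, let $P_zv$ minimize the
Dirichlet integral among the functions in $H_0^1(B_z)$ that equal $v$ on $T_z$. It is
the only such function that is harmonic in $B_z\setminus T_z$. The map $P_z$ is linear,
$P_zv$ depends only on $v|_{T_z}$, and
\begin{equation}\label{min}
\|\nabla P_zv\|_2\le\|\nabla v\|_2\qquad\text{if }v\in H_0^1(B_z).
\end{equation}
By \eqref{w}, the function $w-u$ is harmonic in $B_z\setminus T_z$, vanishes on
$\partial B_z$ and equals $w$ on $T_z$. Therefore
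\begin{equation}\label{dec}
u=w-\sum_zP_zw .
\end{equation}

\begin{lemma}\label{lem-H}
For $2\le q<\infty$ and $v\in W^{1,q}(B_z)$,
\[
\|\nabla P_zv\|_q\le C\|\nabla v\|_{L^q(B_z^1)}
+C\,\frac{K_q}{K_2^2}\,\Big|\fint_{\partial B_z^0}v\Big| .
\]
If $q=2$, then $C$ depends only on $d$ and $c_0$.
\end{lemma}

\begin{proof}
Let $\phi\in H_0^1(B_z)$ be the radial function that equals $1$ on $B_z^0$ and is
harmonic in the remaining annulus. In that annulus
$|\nabla\phi|=|\mathbb S^{d-1}|K_2^{-2}|x-y_z|^{1-d}$, so
$\|\nabla\phi\|_q=|\mathbb S^{d-1}|K_qK_2^{-2}$. Since $B_z^0\subset T_z$, we have
$P_z\phi=\phi$. Thus
\[
P_zv=a\phi+P_z\xi,\qquad\text{where }\ a=\fint_{\partial B_z^0}v
\ \text{ and }\ \xi=\zeta_z(v-a\phi).
\]
The function $v-a\phi$ has mean zero on $\partial B_z^0$. Poincar\'e's inequality in
$B_z^1$ therefore gives
\[
\|\nabla\xi\|_q\le C\|\nabla v\|_{L^q(B_z^1)}+C|a|\,\|\nabla\phi\|_q .
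\]
It remains to show that $\|\nabla P_z\xi\|_q\le C\|\nabla\xi\|_q$. For $q=2$ this is
\eqref{min}. For $q>2$, note that $e=P_z\xi-\xi$ belongs to $H_0^1(B_z\setminus T_z)$ and
solves $-\Delta e=\dv(\nabla\xi)$ there. As $\xi$ is supported in $B_z^1$,
\[
\|\nabla e\|_2\le\|\nabla\xi\|_2\le Cr^{\frac d2-\frac dq}\|\nabla\xi\|_q .
\]
Lemma \ref{lem-CZ} with $t=r$ now yields $\|\nabla e\|_q\le C\|\nabla\xi\|_q$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-1} and \ref{thm-2}, assuming Theorem \ref{thm-4}]
Since $w=u$ on $\partial B_z$, Lemma \ref{lem-H} and \eqref{ray} give
\[
\|\nabla P_zw\|_p\le C\|\nabla w\|_{L^p(B_z)}
+C\frac{K_p}{K_2^2}\Big(K_{p'}\|\nabla w\|_{L^p(B_z)}+\fint_{\partial B_z}|u|\Big).
\]
Sum the $p$th powers over $z$, and use \eqref{dec}, \eqref{u-Lp} and Theorem
\ref{thm-4}. As $K_2^2\le K_pK_{p'}$ by H\"older's inequality, the result is
\begin{equation}\label{main}
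\|\nabla u\|_p\le C\Lambda\big(\|f\|_p+m\|F\|_p\big),
\qquad
\Lambda=\frac{K_p}{K_2^2}\Big(K_{p'}+m\e^{-\frac dp}\Big).
\end{equation}
It remains to evaluate $\Lambda$. Let $\kappa=1$ if $d\ge3$, and $\kappa=|\ln\eta|^{-1}$
if $d=2$. By \eqref{K}, $K_pK_2^{-2}\approx\kappa r^{\frac dp-1}$.

If $\sigma\le1$, H\"older's inequality gives
$K_{p'}\le C\e^{\frac d2-\frac dp}K_2\le Cm\e^{-\frac dp}$. Hence
$\Lambda\le C\kappa\sigma\e^{-1}\eta^{\frac dp-1}$, which is \eqref{A-1}.

If $\sigma\ge1$, then
$\Lambda\approx\kappa\e^{-1}\eta^{\frac dp-1}+\kappa r^{\frac dp-1}K_{p'}$. By \eqref{K},
the second term is comparable to $1$ if $p<d$, to $|\ln\eta|^{1-\frac1d}$ if $p=d$, and
to $\kappa\eta^{\frac dp-1}$ if $p>d$. In the last case it is dominated by the first
term. This is \eqref{A-2}.
\end{proof}

\begin{remark}\label{rem-B}
For $p>2$, \eqref{main} also gives $B_p(\Oe)\le Cm\Lambda$. Thus
$B_p(\Oe)\le C\e\eta^{1-d+\frac dp}$ if $\sigma\le1$, and $B_p(\Oe)$ obeys the bounds in
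\eqref{A-2} if $\sigma\ge1$. For $1<p\le2$ one has $B_p(\Oe)\le Cm$, by duality from
\eqref{u-Lp} when $p<2$ and by Lemma \ref{lem-P} when $p=2$. These are the estimates of
\cite[Section 3]{RS}.
\end{remark}

\section{Large-scale estimates}\label{sec-3}

For $v\in H^1(B_z)$, let $H_zv$ be the harmonic function in $B_z$ with the same trace as
$v$.

\begin{lemma}\label{lem-cap}
For $v\in H^1(B_z)$,
\[
\Big(\fint_{B_z}|\nabla P_zH_zv|^2\Big)^{1/2}\le\frac C\sigma\fint_{\partial B_z}|v| .
\]
\end{lemma}

\begin{proof}
Let $M=\fint_{\partial B_z}|v|$. By Poisson's formula,
$|H_zv|+\e|\nabla H_zv|\le CM$ in $B(y_z,\e/8)$, and hence in $B_z^1$. Lemma \ref{lem-H}
with $q=2$ bounds the left-hand side by
$C(\eta^{\frac d2}\e^{-1}+\e^{-\frac d2}K_2^{-1})M$. Now use $\eta^{\frac d2}\sigma\le\e$
and $\sigma\approx\e^{\frac d2}K_2$.
\end{proof}

For $v,\psi\in H_0^1(\Omega)$, write
\[
L(v,\psi)=\int_\Omega\big\{(\nabla v+f)\cdot\nabla\psi-F\psi\big\}.
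\]
Then $L(u,\cdot)=0$ on $H_0^1(\Oe)$, and $L(w,\cdot)=0$ on each $H_0^1(B_z)$. The next
lemma is the equation satisfied by $w$ in all of $\Omega$.

\begin{lemma}\label{lem-id}
For every $\psi\in H_0^1(\Omega)$,
\begin{equation}\label{id}
L(w,\psi)=-\sum_z\int_{B_z}\nabla P_zw\cdot\nabla P_zH_z\psi .
\end{equation}
\end{lemma}

\begin{proof}
Let $\widetilde\psi$ equal $H_z\psi-P_zH_z\psi$ in each $B_z$, and $\psi$ elsewhere. Then
$\psi-\widetilde\psi$ is a sum of functions in the spaces $H_0^1(B_z)$, so
$L(w,\psi)=L(w,\widetilde\psi)$. Also, $\widetilde\psi$ vanishes on the holes, so
$L(u,\widetilde\psi)=0$. Subtracting and using \eqref{dec}, we find
\[
L(w,\psi)=\int_\Omega\nabla(w-u)\cdot\nabla\widetilde\psi
=\sum_z\int_{B_z}\nabla P_zw\cdot\nabla(H_z\psi-P_zH_z\psi).
\]
Finally, $\int_{B_z}\nabla P_zw\cdot\nabla H_z\psi=0$, because $P_zw\in H_0^1(B_z)$ and
$H_z\psi$ is harmonic.
\end{proof}

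\begin{proof}[Proof of Theorem \ref{thm-4}]
We first estimate $b$ and $w$. In $B_z$ we have $w=H_zu+v_z$, where $v_z\in H_0^1(B_z)$
solves $-\Delta v_z=F+\dv(f)$. Thus $w-u=P_zH_zu+P_zv_z$ in $B_z$. Apply Lemma
\ref{lem-cap} to the first term, and \eqref{min} and the energy estimate to the second.
This gives
\[
b\le\frac C\sigma\fint_{\partial B_z}|u|
+C\Big(\fint_{B_z}\big(|f|+\e|F|\big)^2\Big)^{1/2}\qquad\text{on }B_z .
\]
Next, Poisson's formula and Jensen's inequality give
$\fint_{B_z}|H_zu|^p\le\fint_{\partial B_z}|u|^p$. Lemma \ref{lem-M} applies to $v_z$ with
$D=B_z$ and $\lambda=C\e$. Hence
\[
\int_{B_z}|w|^p\le C\e\int_{\partial B_z}|u|^p+C\e^p\int_{B_z}\big(|f|+\e|F|\big)^p .
\]
Summing over $z$, and using \eqref{u-Lp} and $\e/2\le m\le\sigma$, we obtain
\begin{equation}\label{bw}
\|b\|_p\le CN\qquad\text{and}\qquad\|w\|_p\le CmN .
\end{equation}

Now let $\psi\in C_0^\infty(\Omega)$. Apply the Cauchy--Schwarz inequality to each term
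of \eqref{id}, and then Lemma \ref{lem-cap}, \eqref{trace} and \eqref{bw}:
\[
|L(w,\psi)|\le\frac C\sigma\int_\Omega b\,\big(|\psi|+\e|\nabla\psi|\big)
\le CN\big(m^{-1}\|\psi\|_{p'}+\|\nabla\psi\|_{p'}\big).
\]
By the Hahn--Banach theorem, there are $G\in L^p(\Omega)$ and $g\in L^p(\Omega;\R^d)$
such that
\[
-\Delta w=F+G+\dv(f+g)\quad\text{in }\Omega,\qquad \|g\|_p+m\|G\|_p\le CN .
\]
Lemma \ref{lem-CZ} with $(D,t)=(\Omega,m)$ and \eqref{bw} give
\[
\|\nabla w\|_p\le CN+Cm^{-1}\|w\|_p\le CN .
\]
Lemma \ref{lem-H} was used only with $q=2$, so the constant depends on the holes only
through $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Every ball $B_z$ that meets $Q(x,2\e)$ lies in $Q(x,3\e)$. Therefore
$\int_{Q(x,2\e)}|\nabla(w-u)|^2\le\int_{Q(x,3\e)}b^2$, and by H\"older's inequality,
\[
S(x)^p\le C\fint_{Q(x,3\e)}\big(|\nabla w|+b\big)^p .
\]
Integrate in $x$ and apply Theorem \ref{thm-4}.
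\end{proof}

\section{Lower bounds for $A_p(\Oe)$}\label{sec-4}

For periodic holes the following theorem is in \cite[Section 9]{RS}, apart from the
logarithmic term in the case $p=d$.

\begin{thm}\label{thm-low}
There is $\e_0=\e_0(\Omega)>0$ with the following property. For $0<\e\le\e_0$,
$2<p<\infty$ and every domain \eqref{Oe}, the inequalities \eqref{A-1} (if $\sigma\le1$)
and \eqref{A-2} (if $\sigma\ge1$) hold in the reverse direction, with $C$ replaced by
$c=c(d,p,\Omega,c_0)>0$.
\end{thm}

\begin{proof}
Write $A_p=A_p(\Oe)$. Given a Lipschitz function $\psi$ with compact support in $\Omega$,
let $u$ solve \eqref{DP} with $F=0$ and $f=-\nabla\psi$. Then $h=\psi-u\in H_0^1(\Omega)$
is harmonic in $\Oe$ and equals $\psi$ on the holes. We make three choices of $\psi$.

\medskip
\noindent\textit{Step 1.} If $\psi\in C_0^\infty(\Oe)$, then $u=\psi$. Hence $A_p\ge1$.
It follows that $\|\nabla h\|_p\le2A_p\|\nabla\psi\|_p$ for every $\psi$.

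\medskip
\noindent\textit{Step 2.} Let $n=\lceil\e_0m/\e\rceil$, where $\e_0\le 1$, so that
$\e_0m\le n\e\le\min(2\e_0,3m)$. If $\e_0$ is small, $\Omega$ contains a cube $U$ made of
$5^d$ cubic blocks, each consisting of $n^d$ cells. Let $U_1$ be the central block and
$U_0$ a corner block. Choose $\psi\in C_0^\infty(U)$ with $0\le\psi\le1$, $\psi=1$ on
$U_1$, $\psi=0$ on $U_0$ and $|\nabla\psi|\le C/m$. Apply \eqref{P-cell} to $1-h$ in the
cells of $U_1$ and to $h$ in those of $U_0$, and use Poincar\'e's inequality in $U$:
\[
1\le\Big|\fint_{U_1}(1-h)\Big|+\Big|\fint_{U_1}h-\fint_{U_0}h\Big|+\Big|\fint_{U_0}h\Big|
\le C\sigma m^{-\frac d2}\|\nabla h\|_2 .
\]
Let $\zeta=\sum_z\zeta_z$. Then $h-\zeta\psi\in H_0^1(\Oe)$. Moreover,
$|\nabla(\zeta\psi)|\le C/r$, and the support of $\zeta\psi$ has measure at most
$C(\eta m)^d$. Thus
\[
c\,m^d\sigma^{-2}\le\|\nabla h\|_2^2=\int_\Omega\nabla h\cdot\nabla(\zeta\psi)
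\le CA_p\,m^{\frac dp-1}\,r^{-1}(\eta m)^{\frac d{p'}} .
\]
Since $\sigma^{-2}=\kappa\e^{-2}\eta^{d-2}$, with $\kappa$ as in Section \ref{sec-2}, this
says that
\[
A_p\ge c\,\kappa\,m\,\e^{-1}\eta^{\frac dp-1}.
\]
Together with Step 1, this accounts for every term in \eqref{A-1} and \eqref{A-2} except
$|\ln\eta|^{1-\frac1d}$.

\medskip
\noindent\textit{Step 3.} Let $p=d\ge3$. Fix $z\in\mathcal Z$, write $\rho=|x-y_z|$, and
take
\[
\psi=\min\Big\{1,\ \frac{\ln^+(\e/(4\rho))}{|\ln\eta|}\Big\}.
\]
Then $\psi=1$ on $B_z^1$, $\psi=0$ outside $B_z$, and
$\|\nabla\psi\|_d\le C|\ln\eta|^{\frac1d-1}$. The function $h$ equals $1$ on
$\partial T_z$ and $0$ on the rest of $\partial\Oe$. By the maximum principle,
$h\le(r/(8\rho))^{d-2}$ in $\Oe$. Hence $u=1-h\ge1/2$ on $\partial B_z^1$, while $u=0$ on
$\partial B_z^0$. Integrating along rays as in \eqref{ray}, we get
\[
\frac12\le C\int_{B_z^1\setminus B_z^0}\rho^{1-d}|\nabla u|
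\le C\|\nabla u\|_d\le CA_d\,|\ln\eta|^{\frac1d-1}.
\]
Therefore $A_d\ge c\,|\ln\eta|^{1-\frac1d}$.
\end{proof}

\end{document}
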